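\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{recollection}[definition]{Recollection}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPR}{\mathbb{CP}_{\R}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
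\newcommand{\BU}{\mathrm{BU}}
\newcommand{\kuR}{\mathrm{ku}_{\R}}
\newcommand{\KUR}{\KU_{\R}}
\newcommand{\MUR}{\MU_{\R}}
\newcommand{\MUPR}{\MUP_{\R}}
\newcommand{\BUR}{\BU_{\R}}
\newcommand{\BUPR}{\mathrm{BUP}_{\R}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\textbf{Real Snaith Equivalences via Schubert Cells}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove the structured Real Snaith theorems of Quinn--Zhu by a direct cell argument. An explicit homotopy shows that the cofiber of the Bott map $S^{\rho}\wedge(\CPR^{\infty})_+\to\BUR$ is built from spheres $S^{m\rho}$ with $m\geq 2$. Consequently, every periodic Real orientation of an $\E_\infty^{C_2}$-ring spectrum $E$ with $\pi_{-1}^{C_2}E=0$ extends to an $\E_\rho$-map $\MUPR\to E$. This takes the place of the Wilson spaces, the lifting theorems and the non-equivariant $\E_2$-equivalence in the original proof.
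\end{abstract}

\tableofcontents

\section{Introduction}

Snaith \cite{Sna79,Sna81} found that periodic complex $K$-theory and periodic complex bordism arise from classifying spaces of vector bundles by inverting a single class in degree $2$:
\[ \KU\simeq\Sigma^\infty_+\CP^\infty[\beta^{-1}] \quad\text{and}\quad \MUP\simeq\Sigma^\infty_+\BU[\beta^{-1}]. \]
All four spectra are naturally $\E_\infty$-rings. The two structures on $\KU$ agree. Hahn--Yuan \cite{HY20} showed that the two structures on $\MUP$ agree as $\E_2$-rings, but not as $\E_5$-rings.

Complex conjugation refines each of these spectra to a genuine $C_2$-spectrum. The role of $\E_2$ is then played by the little disk operad $\E_\rho$ of the regular representation, and that of $\E_\infty$ by the terminal $C_2$-operad $\E_\infty^{C_2}$. In this article we give a simpler proof of the following theorem of Quinn--Zhu \cite[Theorem 3.9]{QZ26}, in which $\beta_\R$ is the Real Bott element in degree $\rho$.

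\begin{mainthm}[Theorem \ref{thm:snaith}]\label{main:snaith}
The localizations $\Sigma^\infty_+\CPR^\infty[\beta_\R^{-1}]$ and $\Sigma^\infty_+\BUR[\beta_\R^{-1}]$ are $\E_\infty^{C_2}$-rings, and there are equivalences
\begin{enumerate}[(i)]
\item $\KUR\simeq\Sigma^\infty_+\CPR^\infty[\beta_\R^{-1}]$ of $\E_\infty^{C_2}$-algebras,
\item $\MUPR\simeq\Sigma^\infty_+\BUR[\beta_\R^{-1}]$ of $\E_\rho$-algebras.
\end{enumerate}
\end{mainthm}

As pointed out in \cite{QZ26}, the equivalences of $C_2$-spectra follow from motivic Snaith theorems \cite{GS09,AI22,AHI25}. Schwede \cite[Theorem C]{Sch26b} has since published a Real-global localization theorem for $K$-theory. The difficult part of Theorem \ref{main:snaith} is to produce the $\E_\rho$-map in (ii).

Quinn--Zhu obtain this map by lifting the $\E_2$-equivalence of Hahn--Yuan. Their lifting theorem rests on a slice tower argument from \cite{QZ25}, and it applies only once some structured orientation is known to exist. To find one, they orient Thom spectra over Wilson spaces and their Real analogs, split $\MUP$ off such a Thom spectrum using the cohomology of $\BU\langle 6\rangle$, and lift the splitting to $\MUPR$. We use none of these steps.

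\subsubsection*{Structured orientations through Schubert cells}

A \emph{periodic Real orientation} of a $C_2$-ring spectrum $E$ is a map $x\colon\Sigma^\infty\CPR^\infty\to E$ whose restriction to $\CPR^1=S^\rho$ is a unit. The universal example is the Thom spectrum map $\Sigma^\infty\CPR^\infty\to\MUPR$ of the tautological line bundle.

\begin{mainthm}[Theorem \ref{thm:orientation}]\label{main:orientation}
Let $E$ be an $\E_\infty^{C_2}$-ring spectrum with $\pi_{-1}^{C_2}E=0$. Every periodic Real orientation of $E$ extends to an $\E_\rho$-algebra map $\MUPR\to E$.
\end{mainthm}

The proof is short. After delooping, an $\E_\rho$-map $\MUPR\to E$ is given by a nullhomotopy of a certain map out of $\BUR$. A periodic Real orientation is a nullhomotopy of its restriction along the Bott map
\[ b\colon S^\rho\wedge(\CPR^\infty)_+\longrightarrow\BUR. \]
We write down $b$ in coordinates and see that it accounts for exactly one Schubert cell in each dimension $\rho,2\rho,3\rho,\dots$. The nullhomotopy extends over the other cells, since each obstruction lies in $\pi_{-1}^{C_2}E$.

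Delooping twice and exploiting even cells is the method of Chadwick--Mandell \cite{CM15} for $\E_2$-orientations, and Hahn--Yuan \cite{HY19,HY20} use it as well. The Bott map, its effect on ordinary cohomology and the filtration of $\BU$ by rank are classical. Our contribution is the equivariant cell structure on the cofiber of $b$ (Proposition \ref{prop:cofiber}), together with the observation that it gives the existence of the $\E_\rho$-map and its value on $\CPR^\infty$ in one step. The machinery of \cite{QZ26} also yields $\E_{2\rho}$- and $\E_{3\rho}$-orientations and uniqueness of lifts. Theorem \ref{main:snaith} does not need these, and we do not reprove them.

\subsubsection*{Real Snaith equivalences}

The ring $\Sigma^\infty_+\BUR[\beta_\R^{-1}]$ has a tautological periodic Real orientation, to which we apply Theorem \ref{main:orientation}. Two checks remain: that this ring satisfies the hypotheses, and that the resulting map is an equivalence. Both reduce to the Hu--Kriz computation of the homotopy groups of $\MUR$, and the same reduction handles $\KUR$. Here we follow the strategy of \cite[Section 3.1]{QZ26}, which builds on \cite{HM17,CHY24}. We include all proofs and quote no result of \cite{QZ26}.

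\subsection*{Outline}

Section \ref{sec:orientations} describes the cofiber of the Bott map and proves Theorem \ref{main:orientation}. Section \ref{sec:snaith} deduces Theorem \ref{main:snaith}. Each section opens with a statement of the foundational results that it uses.

\subsection*{Notations \& Conventions}

\begin{enumerate}[(1)]
\item We write $\sigma$ for the sign representation of $C_2$ and $\rho=1+\sigma$. The group acts on $\C^n$, and on its Grassmannians, by conjugation. Thus $\C^n=n\rho$, and $S^\rho=\C\cup\{\infty\}=\CPR^1$ is based at $\infty$.
\item The tautological line bundles on $\CPR^1$ and $\CPR^\infty$ are called $H$ and $L$.
\item The Schubert cells of a Grassmannian are taken with respect to a flag defined over $\R$. They form an equivariant cell structure whose cells are disks in the representations $m\rho$, with a single $0$-cell.
\item We write $[X,Y]$ for equivariant homotopy classes of maps, pointed in the case of spaces. A class in $\pi_V^{C_2}E$ is a \emph{unit} if multiplication by it is an equivalence $\Sigma^VE\to E$.
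\item An $\E_\infty^{C_2}$-algebra is regarded as an $\E_\rho$-algebra by restriction.
\end{enumerate}

\section{Structured Real orientations through Schubert cells}\label{sec:orientations}

\subsection{Recollection on Real Thom spectra}

Let $\kuR$ be connective Real $K$-theory. The $C_2$-space $\BUPR=\Omega^\infty\kuR\simeq\Z\times\BUR$ classifies virtual Real vector bundles.

\begin{recollection}[Real Bott periodicity, \cite{Ati66,Dug05}]\label{rec:bott}
The class $H-1\in\pi_\rho^{C_2}\kuR$ is a unit in $\KUR$, and multiplication by it identifies $\Omega^\infty\Sigma^\rho\kuR$ with $\BUR$. Under the resulting equivalence $\BUPR\simeq\Omega^\rho\BUR$, a map $\xi\colon T\to\BUPR$ is adjoint to the map $S^\rho\wedge T_+\to\BUR$ classifying $(H-1)\xi$.
\end{recollection}

Let $E$ be an $\E_\infty^{C_2}$-ring spectrum. The invertible $E$-modules form a $C_2$-space $\Pic(E)=\Omega^\infty\pic(E)$ with loop space $\GL_1(E)$. The Real $J$-homomorphism followed by base change is a map of genuine $C_2$-spectra
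\[ J_E\colon\kuR\longrightarrow\pic(E),\qquad \xi\longmapsto E\otimes S^\xi, \]
see \cite[Appendix A.2]{QZ25}. By definition, $\MUPR$ is the Thom spectrum of $\Omega^\infty J_{\mathbb S}$. A \emph{Thom class} for $\xi\colon T\to\BUPR$ is a map $\Th(\xi)\to E$ that induces an equivalence $E\otimes S^{\xi_t}\to E$ at each point $t\in T$, equivariantly for the stabilizer of $t$.

\begin{recollection}[{\cite[Section 4]{QZ25}, after \cite{AB19}}]\label{rec:thom}
\hfill
\begin{enumerate}[(i)]
\item Thom classes for $\xi$ correspond to nullhomotopies of $\Omega^\infty J_E\circ\xi\colon T\to\Pic(E)$, naturally in $T$.
\item If a nullhomotopy of $\Omega^\infty J_E\colon\BUPR\to\Pic(E)$ is a homotopy of $\E_\rho$-maps, then its Thom class $\MUPR\to E$ is an $\E_\rho$-algebra map.
\end{enumerate}
\end{recollection}

These are the formal properties of Thom spectra, valid for every $E$. A nullhomotopy is a family of equivalences $E\otimes S^{\xi_t}\simeq E$, and the Thom class is obtained by passing to the colimit over $T$. We need nothing from \cite{QZ25} beyond this formalism.

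\subsection{The cofiber of the Bott map}

\begin{construction}\label{con:bott}
Let $e_1,\dots,e_n$ and $f_1,f_2,\dots$ be the standard bases of the two summands of $\C^n\oplus\C^\infty$. Set
\[ X_n=S^\rho\wedge(\CPR^{n-1})_+ \quad\text{and}\quad Y_n=\Gr_n(\C^n\oplus\C^\infty), \]
so that $X_0$ and $Y_0$ are points. Embed $Y_{n-1}$ in $Y_n$ by $W\mapsto W\oplus\C e_n$. The union of the $Y_n$ is $\BUR$. For $w\in\C$ and a line $\ell\subseteq\C^n$ with orthogonal complement $\ell^\perp\subseteq\C^n$, define
\[ b_n(w,\ell)=\{(u,0)\mid u\in\ell^\perp\}\oplus\{(wv,v)\mid v\in\ell\}\ \in Y_n. \]
As $w\to\infty$, this plane tends to the base point $\C^n\oplus 0$. So we obtain pointed $C_2$-maps $b_n\colon X_n\to Y_n$. They are compatible with the inclusions, and their union is the \emph{Bott map}
\[ b\colon S^\rho\wedge(\CPR^\infty)_+\longrightarrow\BUR. \]
\end{construction}

The tautological bundle of $Y_n$ pulls back to $L^\perp\oplus(H\otimes L)$ on $S^\rho\times\CPR^{n-1}$, so $b_n$ classifies $(H-1)L$. By Recollection \ref{rec:bott}, the map $b$ is therefore adjoint to $L\colon\CPR^\infty\to\BUPR$. No $\lim^1$-term intervenes, because the restriction maps between the Real $K$-groups of the $\CPR^n$ are surjective.

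\begin{proposition}\label{prop:cofiber}
Let $n\geq1$. The cofiber of the map $X_n/X_{n-1}\to Y_n/Y_{n-1}$ induced by $b$ is equivalent to a pointed cell complex with cells of dimensions $m\rho$, where $m>n$.
\end{proposition}

\begin{proof}
The subspace $Y_{n-1}\subseteq Y_n$ consists of the planes containing $e_n$. Every other plane is the graph of a unique linear form $\lambda\colon V\to\C e_n$ on a unique $V\in\Gr_n(\C^{n-1}\oplus\C^\infty)$. Hence $Y_n/Y_{n-1}$ is the Thom space of the dual of the tautological bundle on this Grassmannian. Choose the flag so that the Schubert $0$-cell is $V_0=\C^{n-1}\oplus\C f_n$. The Thom space is then obtained from the compactified fiber $S^{n\rho}$ over $V_0$ by attaching cells of dimensions $m\rho$ with $m>n$. It suffices to deform our map to a homeomorphism onto this fiber.

The space $X_n/X_{n-1}$ is the one-point compactification of the set of pairs $(w,\ell_z)$, where $(w,z)\in\C\times\C^{n-1}$ and $\ell_z$ is spanned by $(z,1)$. The vectors $e_i-\bar z_ie_n$ for $i<n$ form a basis of $\ell_z^\perp$, and $(z,1)\equiv(1+|z|^2)e_n$ modulo $\ell_z^\perp$. So $b_n(w,\ell_z)$ is the case $t=1$ of the plane $W_t(w,z)$ with basis
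\[ e_i-\bar z_ie_n\quad(i<n),\qquad f_n+t\sum_{i<n}z_if_i+w(1+|z|^2)\,e_n. \]
For each $t\in[0,1]$, this plane is the graph of a linear form $\lambda$ on $\C^{n-1}\oplus\C(f_n+t\sum z_if_i)$, with
\[ \|\lambda\|^2=|z|^2+\frac{|w|^2(1+|z|^2)^2}{1+t^2|z|^2}\ \geq\ |z|^2+|w|^2. \]
Thus $W_t(w,z)$ tends to the base point of the Thom space as $(w,z)\to\infty$, uniformly in $t$. Since $W_t$ commutes with conjugation, it defines a pointed equivariant homotopy of maps $X_n/X_{n-1}\to Y_n/Y_{n-1}$. At $t=0$ it lands in the fiber over $V_0$, where it is the homeomorphism $(w,z)\mapsto(-\bar z,\,w(1+|z|^2))$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $F$ be a $C_2$-spectrum with $\pi_{m\rho}^{C_2}F=0$ for all $m\geq2$. Then $[\cofib(b),\Omega^\infty F]=0$.
\end{lemma}

\begin{proof}
Suppose that $C$ is the homotopy colimit of a sequence $*=C_0\to C_1\to\cdots$ with $[C_n/C_{n-1},\Omega^\infty F]=0$ for all $n$. Then $[C,\Omega^\infty F]=0$. Indeed, given a map out of $C$, the obstruction to extending a nullhomotopy from $C_{n-1}$ to $C_n$ is a class in $[C_n/C_{n-1},\Omega^\infty F]$, and the successive extensions assemble to a nullhomotopy on $C$.

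Apply this first to the skeletal filtration of each cofiber in Proposition \ref{prop:cofiber}, whose cells have $m>n\geq1$. Then apply it to $C_n=\cofib(b_n)$, for which the $C_n/C_{n-1}$ are exactly those cofibers.
\end{proof}

\subsection{Structured Real orientations}

Recall that the Thom space of $L$ is $\CPR^\infty$, with $\CPR^1$ as a compactified fiber. This gives the map $\Sigma^\infty\CPR^\infty\simeq\Th(L)\to\MUPR$. Since $\CP^\infty$ and its fixed point space $\mathbb{RP}^\infty$ are connected, a periodic Real orientation is the same thing as a Thom class for $L$.

\begin{theorem}\label{thm:orientation}
Let $E$ be an $\E_\infty^{C_2}$-ring spectrum with $\pi_{-1}^{C_2}E=0$, and let $x$ be a periodic Real orientation of $E$. There is an $\E_\rho$-algebra map $\MUPR\to E$ whose restriction to $\Sigma^\infty\CPR^\infty$ is $x$.
\end{theorem}

\begin{proof}
Set $F=\Sigma^\rho\pic(E)$. Let $m\geq2$ and $k=m-1$, so that $k\rho-1$ is an actual representation. The space $\GL_1(E)$ is a union of components of $\Omega^\infty E$ on both underlying spaces and fixed points. Translating its base point from $1$ to $0$ therefore gives an injection
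\[ \pi_{m\rho}^{C_2}F\cong[S^{k\rho},\Pic(E)]\cong[S^{k\rho-1},\GL_1(E)]\hookrightarrow\pi_{k\rho-1}^{C_2}E. \]
The target is isomorphic to $\pi_{-1}^{C_2}E=0$, because $x$ provides a unit in degree $\rho$. So Lemma \ref{lem:vanishing} applies to $F$.

Now consider the pointed map
\[ \varphi=\Omega^\infty\Sigma^\rho J_E\colon\BUR\longrightarrow\Omega^\infty F, \]
which satisfies $\Omega^\rho\varphi\simeq\Omega^\infty J_E$ as $\E_\rho$-maps. The composite $\varphi\circ b$ is adjoint to $\Omega^\infty J_E\circ L$, so the Thom class $x$ is a nullhomotopy of $\varphi\circ b$ by Recollection \ref{rec:thom}(i). The obstruction to extending it to a pointed nullhomotopy $h$ of $\varphi$ lies in $[\cofib(b),\Omega^\infty F]=0$. Choose such an $h$.

Then $\Omega^\rho h$ is a nullhomotopy of $\Omega^\infty J_E$ through $\E_\rho$-maps, and its restriction along $L$ is the nullhomotopy given by $x$. By Recollection \ref{rec:thom}, its Thom class is an $\E_\rho$-algebra map $\MUPR\to E$ extending $x$.
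\end{proof}

\section{Real Snaith equivalences}\label{sec:snaith}

\subsection{Recollection on the gap}

\begin{definition}
A $C_2$-spectrum $X$ \emph{has a gap} if $\pi_{k\rho-1}^{C_2}X=\pi_{k\rho-2}^{C_2}X=0$ for all $k\in\Z$.
\end{definition}

This is the part of Hill--Meier's strong evenness that we need, in the form given by Greenlees \cite[Lemma 1.2]{Gre17}. The class of spectra with a gap is closed under sums, extensions, filtered colimits, retracts and $\Sigma^{\pm\rho}$.

\begin{recollection}\label{rec:inputs}
We use the following standard results.
\begin{enumerate}[(i)]
\item The spectrum $\MUR$ has a gap, by the computation of Hu--Kriz \cite{HK01}; see also \cite[Appendix]{GM17}. Hence so does $\MUPR\simeq\bigoplus_{k\in\Z}\Sigma^{k\rho}\MUR$. So does $\KUR$, by periodicity and $\pi_{-1}\KO=\pi_{-2}\KO=0$.
\item If $E$ is a homotopy commutative $C_2$-ring spectrum and some map $\Sigma^\infty\CPR^\infty\to\Sigma^\rho E$ restricts to $1$ on $\CPR^1$, then there is a homotopy ring map $\MUR\to E$ \cite{HK01}.
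\item Let $A$ be an $\E_\infty^{C_2}$-ring spectrum and $y\in\pi_V^{C_2}A$. If the norm $\Nm_e^{C_2}(\res y)$ becomes a unit in the telescope $A[y^{-1}]$, then $A\to A[y^{-1}]$ is a map of $\E_\infty^{C_2}$-rings, and it is initial among such maps that invert $y$ \cite[Section 4]{HH14}.
\end{enumerate}
\end{recollection}

The next lemma is a variant of \cite[Lemma 3.4]{HM17}.

\begin{lemma}\label{lem:gap}
Let $X$ and $Y$ have a gap.
\begin{enumerate}[(i)]
\item The restriction $\res\colon\pi_{k\rho}^{C_2}X\to\pi_{2k}^eX$ is injective for all $k$.
\item A map $X\to Y$ is an equivalence if it is one on underlying spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the cofiber sequence $(C_2)_+\to S^0\to S^\sigma$. It shows that the kernel in (i) is a quotient of $\pi_{k\rho+\sigma}^{C_2}X=\pi_{(k+1)\rho-1}^{C_2}X=0$.

For (ii), let $C$ be the cofiber. The group $\pi_{k\rho-1}^{C_2}C$ vanishes, as it sits between $\pi_{k\rho-1}^{C_2}Y$ and $\pi_{k\rho-2}^{C_2}X$ in an exact sequence. Since the underlying spectrum of $C$ is zero, we have $C\simeq\Sigma^\sigma C$. Hence $\pi_{k-1}^{C_2}C\cong\pi_{k\rho-1}^{C_2}C=0$ for all $k$, and $C\simeq0$.
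\end{proof}

\subsection{Real Snaith theorems}

\begin{construction}\label{con:snaith}
Let $A$ be either $\Sigma^\infty_+\CPR^\infty$ or $\Sigma^\infty_+\BUR$. These are $\E_\infty^{C_2}$-rings through the tensor product of lines and the direct sum of bundles, respectively. Let $x\colon\Sigma^\infty\CPR^\infty\to A$ be the inclusion of the fiber of the augmentation of $\Sigma^\infty_+\CPR^\infty$, followed in the second case by the map induced by $L-1$. The \emph{Real Bott element} $\beta_\R\in\pi_\rho^{C_2}A$ is the restriction of $x$ to $\CPR^1$, and we write $\beta=\res\beta_\R$. The telescope
\[ A[\beta_\R^{-1}]=\colim_k\Sigma^{-k\rho}A \]
is an $\E_\infty$-algebra in $C_2$-spectra. By construction, $x$ is a periodic Real orientation of it.
\end{construction}

\begin{proposition}\label{prop:localization}
In both cases $A[\beta_\R^{-1}]$ has a gap, and it is the localization of $A$ at $\beta_\R$ in $\E_\infty^{C_2}$-rings.
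\end{proposition}

\begin{proof}
Write $E=A[\beta_\R^{-1}]$. The Schubert cells build $\MUR\otimes A$ from copies of $\Sigma^{m\rho}\MUR$. So $\MUR\otimes A$ has a gap, and therefore so does $\MUR\otimes E$. The class $\beta_\R^{-1}x$ gives a ring map $\MUR\to E$ by Recollection \ref{rec:inputs}(ii). This makes $E$ a retract of $\MUR\otimes E$, so $E$ has a gap.

By the double coset formula, $\Nm_e^{C_2}(\beta)\in\pi_{2\rho}^{C_2}A$ restricts, up to sign, to the product of $\beta$ and its conjugate. The conjugate is $-\beta$, since $\beta$ underlies an equivariant map out of $S^\rho$. Thus $\Nm_e^{C_2}(\beta)$ has the same restriction as one of $\pm\beta_\R^2$. By Lemma \ref{lem:gap}(i) these two classes agree in $\pi_{2\rho}^{C_2}E$. In particular the norm is a unit in $E$, and Recollection \ref{rec:inputs}(iii) applies.
\end{proof}

\begin{theorem}\label{thm:snaith}
There are equivalences
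\begin{enumerate}[(i)]
\item $\Sigma^\infty_+\CPR^\infty[\beta_\R^{-1}]\to\KUR$ of $\E_\infty^{C_2}$-algebras,
\item $\MUPR\to\Sigma^\infty_+\BUR[\beta_\R^{-1}]$ of $\E_\rho$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
All four spectra have a gap, by Recollection \ref{rec:inputs}(i) and Proposition \ref{prop:localization}. By Lemma \ref{lem:gap}(ii), it is enough to construct algebra maps that are underlying equivalences.

(i) The inclusion of lines into vector spaces respects tensor products and conjugation. It gives a map of $\E_\infty^{C_2}$-rings $\Sigma^\infty_+\CPR^\infty\to\KUR$ classifying $L$; see \cite[Construction 4.3]{Sch26a} for a point-set model. This map sends $\beta_\R$ to the unit $H-1$, so it extends over the localization by Proposition \ref{prop:localization}. The underlying map $\Sigma^\infty_+\CP^\infty[\beta^{-1}]\to\KU$ is an equivalence by Snaith's classical theorem \cite[Theorem 2.12]{Sna81}, see also \cite[Theorem 6.5.1]{Lur18}.

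(ii) By Proposition \ref{prop:localization}, the ring $E=\Sigma^\infty_+\BUR[\beta_\R^{-1}]$ satisfies the hypotheses of Theorem \ref{thm:orientation}. So $x$ extends to an $\E_\rho$-algebra map $f\colon\MUPR\to E$. Let $f^e\colon\MUP\to\Sigma^\infty_+\BU[\beta^{-1}]$ be its underlying map.

Let $\beta_1,\beta_2,\dots$ be the standard basis of $\widetilde{\MU}_*(\CP^\infty)$, where $\beta_1$ is the bottom cell. By \cite[Part II, \S4]{Ada74}, the ring $\MU_*\BU$ is polynomial over $\MU_*$ on the images of the $\beta_i$ under $x$. Likewise $\MU_*\MU=\MU_*[b_1,b_2,\dots]$, and $\Sigma^\infty\CP^\infty\to\MUP$ sends $\beta_1$ to the periodicity class $u$ and $\beta_{i+1}$ to $ub_i$. So the two maps out of $\Sigma^\infty\CP^\infty$ give identifications
\[ \MU_*\MUP\cong\MU_*[\beta_1^{\pm1},\beta_2,\beta_3,\dots]\cong\MU_*\bigl(\Sigma^\infty_+\BU[\beta^{-1}]\bigr). \]
Since $f^e$ is a ring map under $\Sigma^\infty\CP^\infty$, it induces the identity of this ring. Its cofiber $C$ thus satisfies $\MU\otimes C\simeq0$. But $C$ is a module over $\MUP$, hence over $\MU$, and so it is a retract of $\MU\otimes C$. We conclude that $C\simeq0$.
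\end{proof}

\end{document}
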